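# Stretched-exponentially long revivals in driven lattice gases with static hopping and interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting particles driven by a uniform force are known to show exact dynamical localization and tunable revivals if the hopping is switched off whenever the interaction acts. We remove the switching. For lattice fermions with static hopping and static finite-range density interactions, we construct a periodic force of amplitude $F$ under which local observables evolve stroboscopically as if the hopping were absent, up to an error $O(e^{-F^\alpha})$ per unit time, with $\alpha>0$. The bound holds for every state and every system size, in any dimension. It gives subharmonic and quasiperiodic revivals with a stretched-exponential lifetime, and one waveform serves for all boundaries and all bounded hopping disorder. With a period independent of $F$, the error can be made smaller than any prescribed power of $1/F$. We also prove that in the interacting chain no force makes the error vanish.

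***Introduction.—*** A periodically driven many-body system generally absorbs energy until its local observables lose all memory of the initial state [1]. Free particles on a lattice can escape this outcome through dynamical localization, in which a suitable oscillating force returns every particle to its starting point after each period [2]. Interactions spoil this cancellation and restore transport [3,4]. Luitz, Lazarides and Bar Lev recovered it by letting the hopping and the interaction act in separate halves of the period [5]. Their one-period propagator is generated by the interaction alone, so the wavefunction revives with a tunable period. Other exact constructions activate bonds in sequence [6], reverse the sign of the whole Hamiltonian [7], or use special solvable models [8].

For ordinary hopping and interactions that both stay on, the available results are approximate. Strong driving can freeze the dynamics at low orders of perturbation theory [9]. Prethermal theorems give an effective Hamiltonian valid for exponentially long times [10], but that Hamiltonian retains interaction-assisted tunneling, which is suppressed only by a power of the drive. Shaped pulses can engineer effective Hamiltonians at higher orders [11] and suppress the coupling to a bath to arbitrary order [12]. To our knowledge, none of these methods has given revivals of superpolynomial lifetime with a uniform force as the only control. The difficulty is that the force commutes with the interaction and can neither reverse it nor average it away.

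Here we construct forces of amplitude $F$ that reproduce the revivals of Ref. [5], with static hopping and interactions, for times of order $e^{F^\alpha}$. The precise bounds are Eqs. (16)–(18). We then show that exact revivals are impossible in this setting. The proof borrows the generation of commutators by oscillating controls [13], the recursive correction of concatenated gates and of the Solovay–Kitaev algorithm [12,14], and the Newton iteration with shrinking analyticity radius of KAM theory.

***Theory.—*** We set $\hbar=1$ and fix a unit of energy. Fermions with a fixed number of spin states $\sigma$ occupy an arbitrary finite set $\Lambda\subset\mathbb Z^d$, with Hamiltonian

$$H(t)=R+R^\dagger+H_{\rm int}+f(t)H_{\rm pot},\tag{1}$$

$$R=\sum_{x,\nu,\sigma}J_{x\nu\sigma}\,c^\dagger_{x+e_\nu,\sigma}c_{x\sigma},\qquad H_{\rm pot}=\sum_x(x_1+\dots+x_d)\,n_x .$$

The hopping amplitudes are arbitrary complex numbers with $|J_{x\nu\sigma}|\le J$. The interaction is a sum of functions of the occupation numbers, each of range at most $r_0$. We assume that the energy changes of $H_{\rm int}$ caused by a single hop lie in a fixed finite set $\Omega$. For the chain of Ref. [5], $H_{\rm int}=J_z\sum_xn_xn_{x+1}$ and $\Omega=\{0,\pm J_z\}$. For the Hubbard model, $\Omega=\{0,\pm U\}$. Every translation-invariant interaction of this type qualifies.

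Multiplying each hop by projectors onto the neighboring configurations gives $R=\sum_{\omega\in\Omega}R_\omega$, where $[H_{\rm int},R_\omega]=\omega R_\omega$ and each $R_\omega$ is a sum of local terms. Let $A(t)=\int_0^tf$ and write the propagator as

$$U(t)=U_0(t)U_I(t),\qquad U_0(t)=e^{-iA(t)H_{\rm pot}}e^{-iH_{\rm int}t}.\tag{2}$$

Since $[H_{\rm pot},R]=R$, the factor $U_I$ is generated by

$$H_I(t)=\sum_{\omega}e^{i[A(t)+\omega t]}R_\omega+{\rm h.c.}\tag{3}$$

We need a phase with $|\dot A|\le F$ and $A(0)=A(T)=0$ that makes $U_I(T)$ nearly trivial. We construct it in five steps.

*(i) Eliminating the lattice.* Introduce $D=2|\Omega|$ noncommuting letters $y_a$, where $a=(\omega,\varphi)$ and $\varphi\in\{0,\pi/2\}$, and put $\chi_a(t)=\omega t-\varphi$. The *signature* of the phase $A$ is the formal series $S(u,t)$ defined by

$$\partial_tS(u,t)=S(u,t)\,\xi(t),\qquad S(u,u)=1,\qquad \xi=\sum_a\cos(A+\chi_a)\,y_a .\tag{4}$$

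The level $S_n$ of a series is its part made of words $w$ of length $|w|=n$, and $S_{\le k}$ is its truncation at level $k$. We use the submultiplicative norms $\|S\|_\lambda=\sum_w\lambda^{|w|}|S_w|$ and the following standard facts, which also hold for complex coefficients [15,16].

- Signatures of consecutive intervals multiply. The logarithm of a signature, or of a product of signatures and exponentials of letters, is a Lie series.
- $S^{-1}$ is obtained from $S$ by reversing each word and multiplying it by $(-1)^{|w|}$. Hence $\|S^{-1}\|_\lambda=\|S\|_\lambda$.
- A Lie series obeys the Dynkin formula $E_n=n^{-1}\sum_{|w|=n}E_w[w]$, where $[w]$ is the right-nested commutator of the letters of $w$.

Represent the letters by $\pi(y_a)=i[e^{i\varphi}R_\omega+e^{-i\varphi}R_\omega^\dagger,\,\cdot\,]$ and extend $\pi$ multiplicatively. Then $\pi(\xi)=i[H_I,\,\cdot\,]$. Throughout, $O$ is an operator with $\|O\|\le1$ supported on at most $\ell$ sites.

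The local terms in $\pi(y_a)$ are even in the fermions and have norm at most $2J$. Say that each covers at most $r$ sites and that at most $N_0$ of them touch any site. After $m$ commutators every term has support at most $\ell+mr$, so the next commutator costs a factor $4JN_0(\ell+mr)$. With $\kappa=4JN_0(\ell+r)$ we obtain

$$\|\pi(w)O\|\le\kappa(\kappa k)^{|w|-1},\qquad 1\le|w|\le k+1.\tag{5}$$

Let $\Phi_t(O)=U_I^\dagger(t)OU_I(t)$. Differentiating $\Phi_u\big(\pi(S_{\le k}(u,t))O\big)$ in $u$ and integrating back gives

$$\Phi_t(O)=\pi(S_{\le k}(0,t))O+\int_0^t\Phi_u\big(\pi(\xi(u)S_k(u,t))O\big)\,du.\tag{6}$$

Suppose that $\|S(0,t)\|_\mu\le b$ for all $t\le T$, so that $\|S(u,t)\|_\mu\le b^2$, and that $\rho=\kappa k/\mu\le1/2$. Because $\Phi_u$ preserves norms, Eqs. (5) and (6) imply

$$\|\Phi_t(O)-O\|\le\frac{\kappa}{\mu}\,\|S_{\le k}(0,t)-1\|_\mu+D\kappa b^2\rho^k\,t.\tag{7}$$

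It therefore suffices to bring $S(0,T)$ close to $1$ at a large scale $\mu$ while keeping $b$ bounded. This problem involves only $\Omega$ and $F$.

*(ii) Elementary gates.* Write $Y_a=y_a/\lambda$. A *gate set* of scale $\lambda$, error $\eta$ and duration $\tau$ provides, for every letter $a$ and every starting time $t_0$, a family of phases on $[t_0,t_0+\tau]$ labeled by a complex amplitude $|s|\le1$. We require that its signature $G(s)$ be holomorphic in $s$ and satisfy

$$\|G(s)-e^{sY_a}\|_\lambda\le\eta .\tag{8}$$

For real $s$ the phase must be real, vanish at both ends and obey $|\dot A|\le F$. Gates with real amplitudes can thus be joined into a physical drive. Complex amplitudes serve only for estimates.

To build a first gate set, take $\lambda,\tau\ge2$ and divide the interval into cells of equal length $\delta\in[16\pi/F,32\pi/F]$. In each cell let $\theta(t)$ rise linearly from $0$ to $2\pi$ and fall linearly back. This is the square-wave force that localizes free particles. We modulate it slowly:

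$$A=\theta+2\varepsilon\,[\sin\chi_a-\sin(\theta+\chi_a)],\qquad\varepsilon=\frac{s}{\lambda\tau}.\tag{9}$$

This phase vanishes at both ends. For real $s$ and large $F$ it satisfies $|\dot A|\le8\pi/\delta+2\max_\Omega|\omega|\le F$. Expanding in $\varepsilon$,

$$\begin{aligned}\cos(A+\chi_{a'})={}&\varepsilon\cos(\chi_{a'}-\chi_a)+\cos(\theta+\chi_{a'})-2\varepsilon\sin\chi_a\sin(\theta+\chi_{a'})\\&-\varepsilon\cos(2\theta+\chi_a+\chi_{a'})+O(|\varepsilon|^2).\end{aligned}\tag{10}$$

The first term equals $\varepsilon$ for $a'=a$ and vanishes for the other letter of the same frequency. For all remaining letters it oscillates at a nonzero frequency. The next three terms are slow factors multiplying $e^{\pm i\theta}$ or $e^{\pm2i\theta}$, and these exponentials integrate to zero over each cell. Thus $\xi=(s/\tau)Y_a+\zeta_1+\zeta_2+\zeta_3$, with the following bounds in the norm $\|\cdot\|_\lambda$:

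- the slow part $\zeta_1$ and its primitive are $O(1/\tau)$;
- the fast part $\zeta_2$ is $O(\lambda)$ and its primitive is $O(\lambda\delta\tau)$;
- the remainder $\zeta_3$ is $O(1/\lambda\tau^2)$.

The constants depend only on $\Omega$.

To remove an oscillating part, suppose that $\dot S=S(\beta+\zeta)$ with $\int\|\beta\|=O(1)$, and let $Z(t)=\int_{t_0}^t\zeta$. Then $S(1+Z)^{-1}$ has the generator $\beta+([Z,\beta]+Z\zeta)(1+Z)^{-1}$. By Gronwall's inequality, dropping $\zeta$ changes $S$ by $O\big(\sup\|Z\|\,(1+\int\|\zeta\|)\big)$ whenever this quantity is small. We drop $\zeta_2$ in this way, then $\zeta_3$ directly, and then $\zeta_1$. The result is

$$\|S(t_0,t)-e^{s(t-t_0)Y_a/\tau}\|_\lambda\le C_0\Big(\frac1\tau+\frac{\lambda^2\tau^2}{F}\Big),\tag{11}$$

for a constant $C_0(\Omega)\ge1$, provided the right side is at most $1$.

For any $\eta\in(0,1)$, any $\tau\ge2C_0/\eta$ and large $F$, we therefore have a gate set of scale $\lambda=\tau^{-1}\sqrt{\eta F/2C_0}$. Every initial segment of these gates has signature of norm at most $4$.

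*(iii) Conjugated letters span all errors.* Fix $K\ge1$ and abbreviate $\|\cdot\|_\lambda$ to $\|\cdot\|$. We claim that there is a list of $N\le(4D)^K$ pairs $(g_i,a_i)$, together with real linear functionals $z_i$, such that every Lie series $E$ satisfies

$$\Big(\sum_iz_i(E)\,g_iY_{a_i}g_i^{-1}\Big)_{\le K}=E_{\le K},\qquad\sum_i|z_i(E)|\le(4e)^K\|E\|.\tag{12}$$

Each $g_i$ is a product of fewer than $K$ factors $e^{sY_a}$ with $s\in[-1,1]$.

To prove this, take a word $w$ of length $n\le K$ in the letters $Y_a$. Let $g=e^{\pm sY_{w_1}}\cdots e^{\pm sY_{w_{n-1}}}$, and average $gY_{w_n}g^{-1}$ over the $2^{n-1}$ choices of signs, weighted by the product of the signs. The average is

$$\sinh(s\,{\rm ad}Y_{w_1})\cdots\sinh(s\,{\rm ad}Y_{w_{n-1}})\,Y_{w_n}.$$

Its level $m$ is proportional to $s^{m-1}$. Truncated at level $K$, it is a polynomial in $s$ of degree less than $K$, and the coefficient of $s^{n-1}$ is $[w]$. Lagrange interpolation at $s=1/K,2/K,\dots,1$ extracts this coefficient with real weights of total modulus at most

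$$\sum_{j=1}^K\frac{2^{K-1}K^{K-1}}{(j-1)!\,(K-j)!}\le(4e)^K .$$

The Dynkin formula now gives Eq. (12). The list has $\sum_{n\le K}D^n2^{n-1}K\le(4D)^K$ entries.

*(iv) Correcting a gate set.* In this step, $\lesssim$ and $O(\cdot)$ hide factors $C^K$ with $C$ depending only on $D$. Take an integer $1\le Q\le K$, an amplitude $|s|\le Q$ and parameters $z=(z_1,\dots,z_N)$. We assume that $\eta$ and $|z|=\sum|z_i|$ are below $c^K$ for a sufficiently small $c(D)$. In the ideal product

$$\Big[\prod_{i=1}^Ng_i\,e^{z_iY_{a_i}}g_i^{-1}\Big]\,\big(e^{sY_a/Q}\big)^Q,$$

replace every exponential by the corresponding gate, placing the gates in consecutive time slots. This uses $M\le2KN+Q\lesssim1$ gates. Call the resulting signature $\tilde G(s,z)$.

First set $z=0$. Completed blocks $g_ig_i^{-1}$ cancel, so every initial part of the ideal product reduces to at most $K$ factors. Every consecutive part therefore has norm at most $B=e^{2K}$. Expanding in the gate errors, each consecutive part of the actual product differs from its ideal value by at most

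$$B[(1+B\eta)^M-1]\lesssim\eta .$$

Hence $E(s)=\log[\tilde G(s,0)e^{-sY_a}]$ is a Lie series with $\|E(s)\|\lesssim\eta$. It is holomorphic in $s$ and real for real $s$.

Now turn on $z$. The Schwarz lemma applied to Eq. (8) gives

$$\|G(z_i)-G(0)-z_iY_{a_i}\|\le2\eta|z_i|+|z_i|^2 .$$

Expand $\tilde G(s,z)$ in the increments $G(z_i)-G(0)$. Terms with two or more increments sum to $O(|z|^2)$. In the terms with one increment, replacing the products to its left and right by their ideal values, $g_i$ and $g_i^{-1}e^{sY_a}$, costs $O(\eta|z|)$ in total. Therefore

$$\tilde G(s,z)e^{-sY_a}=1+E(s)+\sum_iz_i\,g_iY_{a_i}g_i^{-1}+O\big((\eta+|z|)^2\big).\tag{13}$$

Here $E(s)$ already contains the errors of all the correcting gates, so we never need an exact inverse of a gate.

Choose $z_i=-z_i(E(s))$, which gives $|z|\lesssim\eta$. By Eq. (12), the terms linear in $E$ have norm $O(\eta)$ and cancel through level $K$. Measuring them at the smaller scale $\lambda/Q$ gains a factor $Q^{-K}$. At that scale the range $|s|\le Q$ is exactly the amplitude range required of a gate set. We conclude that there is a constant $C_1(D)\ge2$ such that, whenever $\eta\le C_1^{-K}$, we obtain a new gate set with

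$$\lambda'=\lambda/Q,\qquad\eta'\le C_1^K\,\eta\,(\eta+Q^{-K}),\qquad\tau'=M\tau,\qquad M\le C_1^K.\tag{14}$$

We also need to control the signature during a gate. For $\mu\le\lambda'$, let $b$ and $b'$ be the suprema of $\|\cdot\|_\mu$ over initial segments of the old and new gates with real amplitudes. An initial segment of a new gate consists of some completed old gates followed by an initial segment of one more.

The same two expansions show that the completed part differs from its ideal value at $z=0$ by $O(\eta+|z|)$ at scale $\lambda$. This is at most $1$ if $C_1$ is large enough. The difference has no constant term, so at scale $\mu$ it is at most $\mu/\lambda$. The ideal value has norm at most $e^{K\mu/\lambda}$ at scale $\mu$. Thus

$$b'\le b\,e^{2K\mu/\lambda}.\tag{15}$$

*(v) Iteration.* Fix $Q=\lceil C_1^{50}\rceil$, and set $K_0=Q$ and $K_{j+1}=\lfloor3K_j/2\rfloor\ge4K_j/3$. Start from step (ii) with $\eta_0=Q^{-Q}$ and any $\tau_0\in[2C_0/\eta_0,4C_0/\eta_0]$. Then $\lambda_0\ge c_0\sqrt F$ for a constant $c_0(\Omega)>0$. Since $2C_1^KQ^{-2K}\le Q^{-3K/2}$, repeated use of Eq. (14) gives gate sets with

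$$\eta_j=Q^{-K_j},\qquad\lambda_j=\lambda_0Q^{-j},\qquad\tau_j\le\tau_0\,Q^{3K_j/50}.$$

The last bound uses $\sum_{i<j}K_i\le3K_j$. The ratio $\tau_j/\tau_0$ does not depend on $\tau_0$.

Put $\alpha=\ln(4/3)/(8\ln Q)$ and stop at the first $j$ with $K_j\ln Q\ge F^\alpha$. For large $F$ we then have $K_j\ln Q\le\frac32F^\alpha$ and $(4/3)^j\le F^\alpha$. Consequently

$$Q^j\le F^{1/8},\qquad K_j\le F^{1/32},\qquad\eta_j\le e^{-F^\alpha},\qquad\tau_j\le e^{F^\alpha/10}.$$

Set $\mu=\lambda_j/K_j$, which is at least $F^{1/4}$ for large $F$. The exponents in Eq. (15) sum to at most $2/(Q-1)$, so $b\le4e$.

Our drive is a gate of this last set with $s=0$ and $t_0=0$, repeated with period $T=\tau_j$. It satisfies $\|S(0,T)-1\|_\mu\le\eta_j$. Apply Eq. (7) with $k=K_j$. For large $F$ we have $\rho\le1/Q$, so $\rho^k\le\eta_j$. Writing $\Gamma=e^{-F^\alpha}$, we find

$$\|\Phi_T(O)-O\|\le CT\Gamma,\qquad\|\Phi_t(O)-O\|\le C(F^{-1/4}+t\Gamma)\quad(t\le T).$$

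The threshold on $F$ needed for $\rho\le1/Q$ depends on $\kappa$. Below that threshold these bounds hold trivially after enlarging $C$.

The terms of $H_{\rm int}$ commute, so evolution with $U_0$ enlarges a support by at most the distance $r_0$, however long it runs. The errors of successive periods therefore add, by a telescoping sum.

The first bound also controls the full propagator. It says that each Majorana operator commutes with $U_I(T)$ up to $CT\Gamma$. Averaging $U_I(T)$ over conjugation by all Majorana monomials produces a multiple of the identity, and changes $U_I(T)$ by at most $C|\Lambda|T\Gamma$. Since $U_I(T)$ fixes the vacuum, that multiple equals $1$ to the same accuracy. We have proved the following.

**Main result.** *There is an $\alpha>0$, depending only on $|\Omega|$, with the following property. For every sufficiently large $F$ there is a $T_F$ with $2T_F\le e^{F^\alpha/10}$ such that, for each $T\in[T_F,2T_F]$, some $T$-periodic force with zero mean and $|f|\le F$ satisfies*

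$$\|U^\dagger(nT)OU(nT)-e^{iH_{\rm int}nT}Oe^{-iH_{\rm int}nT}\|\le C\,nT\,\Gamma,\tag{16}$$

$$\|U^\dagger(t)OU(t)-U_0^\dagger(t)OU_0(t)\|\le C\,(F^{-1/4}+t\,\Gamma),\tag{17}$$

$$\|U(nT)-e^{-iH_{\rm int}nT}\|\le C\,|\Lambda|\,nT\,\Gamma,\tag{18}$$

*for all integers $n\ge0$ and all $t\ge0$, with $\Gamma=e^{-F^\alpha}$. The force depends only on $\Omega$, $F$ and $T$. The constant $C$ depends only on $\Omega$, $J$, $d$, $r_0$, $\ell$ and the number of spin states.*

The period need not grow with $F$ if a power law suffices. *For every integer $m\ge1$ there is a $T_m$ such that, for any fixed $T\ge T_m$ and large $F$, Eqs. (16)–(18) hold with $\Gamma=F^{-m}$.* The constant $C$ then depends also on $m$ and $T$.

To see this, apply step (iv) once with $K=2m$, $Q=1$ and $s=0$. Take $z_i=z_i(L)$, where $L$ is a real Lie polynomial of degree at most $K$. By Eqs. (12) and (13), the continuous map

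$$L\mapsto L-[\log\tilde G(0,z(L))]_{\le K}$$

has norm at most $C^K[\eta+(\eta+\|L\|)^2]$. For a small $\eta$ that does not depend on $F$, it maps the ball $\|L\|\le\eta^{2/3}$ into itself. Brouwer's theorem gives a fixed point, at which $S_{\le K}(0,T)=1$ exactly. The period is $T=M\tau$, with any $\tau\ge2C_0/\eta$. The argument for Eq. (15) gives $b\le4e^{2K}$ at the scale $\mu=\lambda\propto\sqrt F$. Equation (7) with $k=K$ then yields the claim.

These bounds give both localization and revivals. Equation (17) with $O=n_x$ shows that every local density stays near its initial value for all times $t\ll1/\Gamma$, including times within a period.

If the spectrum of $H_{\rm int}$ lies in $J_z\mathbb Z$, choose $T$ so that $J_zT/2\pi$ equals $q/p$ modulo an integer. This is possible for large $F$ because $T_F\to\infty$. Then $e^{-iH_{\rm int}pT}=1$, which is the subharmonic mode $(q:p)$ of Ref. [5]. An irrational ratio gives quasiperiodic revivals. Local observables revive for at least of order $e^{0.9F^\alpha}$ periods, whatever the system size. By Eq. (18), the whole wavefunction revives as long as $|\Lambda|nT\ll e^{F^\alpha}$.

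We next show that $\Gamma$ cannot be zero. Consider spinless fermions on the infinite chain, with uniform real hopping $J\ne0$ and nearest-neighbor interaction $J_z\neq0$. *For every $T>0$ and every integrable force, some two-particle configuration evolves into a superposition of infinitely many configurations.* In particular, $U(T)$ is never diagonal in the occupation basis, and there is no time at which all states revive exactly.

Suppose the contrary. Remove the diagonal factor $e^{-iAH_{\rm pot}}$ and fix the total momentum $P$. The relative coordinate $r\ge1$ evolves under

$$\dot\gamma(t)\,\Delta+J_z|1\rangle\langle1|,\qquad\gamma(t)=2J\int_0^t\cos[A(u)-P/2]\,du,$$

where $\Delta$ is the adjacency matrix of the half-line. By assumption, the propagator $U_P(T)$ maps each $|r\rangle$ to a vector of finite support. For all but countably many $P$, the derivative $\dot\gamma$ is nonzero almost everywhere. Fix such a $P$. Every level set of $\gamma$ then has measure zero.

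Put $v_t=e^{i\gamma(t)\Delta}|1\rangle$ and $\mathcal W=e^{i\gamma(T)\Delta}U_P(T)$. Applying Duhamel's formula twice gives

$$\mathcal W-1=-iJ_z\!\int_0^T\!|v_t\rangle\langle v_t|\,dt-J_z^2\!\iint_{t>t'}\!|v_t\rangle\langle1|U_P(t,t')|1\rangle\langle v_{t'}|\,dt\,dt'.\tag{19}$$

In the spectral representation of $\Delta$, with variable $E\in[-2,2]$, the state $|r\rangle$ is a Chebyshev polynomial $u_r(E)$, with $u_1=1$ and $u_2=E$. The state $v_t$ is $e^{i\gamma(t)E}$. Hence $(\mathcal W-1)|r\rangle$ has the form $h_r(E)=\int a_r(t)e^{i\gamma(t)E}dt$ with $a_r$ bounded. This function is entire and bounded on the real line. Its mean over the real line is zero, because $\{\gamma=0\}$ has measure zero.

Finite support means that $u_r+h_r=e^{i\gamma(T)E}\tilde u_r$ for some polynomial $\tilde u_r$. By analyticity this identity holds for all real $E$. Taking $r=2$ and $E\to\infty$ forces $\gamma(T)=0$. Each $h_r$ is then a bounded polynomial of zero mean, so it vanishes and $\mathcal W=1$.

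On the other hand, the kernel of Eq. (19) is $\int e^{i(Ex-E'x')}d\mathfrak m(x,x')$ for a finite complex measure $\mathfrak m$ of compact support. If the kernel vanishes on $[-2,2]^2$, analyticity gives $\mathfrak m=0$. But the first term of Eq. (19) places the mass $-iJ_zT$ on the line $x=x'$. The second term places none there, since $\{\gamma(t)=\gamma(t')\}$ has zero area. This contradiction proves the statement.

***Stability analysis.—*** The exact solution of Ref. [5] uses $[R,R^\dagger]=0$, which generally fails in the presence of a boundary or of random hopping. Our construction assumes no algebraic relation among the $R_\omega$ and $R_\omega^\dagger$. Equations (16)–(18) therefore hold, with the same force and the same constants, for open boundaries of any shape, vacancies, magnetic fluxes and unknown hopping disorder. They also hold at the boundary sites themselves. An on-site potential that takes finitely many values can be absorbed into $H_{\rm int}$ by enlarging $\Omega$. The force then depends on those values but not on their arrangement.

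Now keep the force fixed and add an arbitrary potential $H_{\rm dis}=\sum_xv_xn_x$ with $|v_x|\le W$. It commutes with $U_0$, so it is simply added to $H_I$. Let $\mathcal D=i[H_{\rm dis},\,\cdot\,]$ and $O_u=e^{(t-u)\mathcal D}O$, which has the same support and norm as $O$.

Repeat the derivation of Eq. (6) with $O_u$ in place of $O$. The integrand acquires the extra term $[\mathcal D,\pi(S_{\le k})]O_u$. Commuting $\mathcal D$ with a letter multiplies each hop by a potential difference of modulus at most $2W$. As in Eq. (5),

$$\|[\mathcal D,\pi(w)]O_u\|\le2W|w|\,\kappa(\kappa k)^{|w|-1}.$$

Since $n\rho^{n-1}\le1$ for $\rho\le1/2$, the extra term has norm at most $2W\kappa b^2/\mu$. Equations (16) and (17) thus remain valid after the replacements

$$H_{\rm int}\to H_{\rm int}+H_{\rm dis},\qquad\Gamma\to\Gamma+WF^{-1/4}.\tag{20}$$

The densities stay frozen for times much shorter than $\min(1/\Gamma,\,F^{1/4}/W)$. The operators $c_x$ still acquire the phases $e^{-iv_xt}$. The disorder-averaged Green's function therefore dephases on the scale $1/W$, in agreement with the numerical results of Ref. [5]. Equation (20) shows that, for large $F$, these single-site phases are the only effect of the disorder on that scale.

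***Discussion.—*** A uniform force alone can suspend the hopping of an interacting lattice gas for a stretched-exponentially long time, at every filling and in every dimension. The tunable revivals of Ref. [5] thus require neither switching of the Hamiltonian nor translation invariance. The two-particle argument shows that, in the interacting chain, giving up the switching necessarily means giving up exactness.

The construction is a statement of principle. We have not optimized $\alpha$, and the value obtained is very small. The force must be strong, and it must be tuned precisely to the energies in $\Omega$. As in Ref. [5], the revival period follows the interaction strength continuously, so the revivals do not constitute a time crystal. Our results leave open whether the lifetime can be made arbitrarily long at a fixed value of $F$.
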